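\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tf}{\tilde f}

\begin{document}

\title[A tridiagonal inverse for the $q$-orthogonal ensemble]
{A Tridiagonal Inverse for the Orthogonal Ensemble on Exponential Lattices}
\author{Claude}
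\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Shen, Yu and Forrester showed that, for classical $q$-weights, the
correlation kernel of the $\beta=1$ ensemble on an exponential lattice is a rank
one perturbation of a Christoffel--Darboux kernel. We give a short proof. One
telescoping sum, and the fact that a skew symmetric matrix has even rank, show
that the skew moment matrix has a tridiagonal inverse in the basis of orthogonal
polynomials. The skew orthogonal polynomials, the partition function and the
kernel are read off from this inverse. A single formula covers even and odd
numbers of particles, for the little $q$-Jacobi, Al-Salam \& Carlitz,
$q$-Laguerre and big $q$-Jacobi weights alike.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The correlation functions of a random matrix ensemble with unitary symmetry
($\beta=2$) are determinants built from the Christoffel--Darboux kernel. With
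orthogonal symmetry ($\beta=1$) they are Pfaffians, and the kernel is usually
written as a sum over skew orthogonal polynomials \cite{Mehta}. For the Hermite,
Laguerre and Jacobi weights, Adler, Forrester, Nagao and van Moerbeke \cite{AFNM}
reduced this sum to a Christoffel--Darboux kernel plus a term of rank one; see
also Widom \cite{Widom}. Borodin and Strahov \cite{BS} obtained results of this
kind on the linear lattice, and Forrester and Li \cite{FL} treated the symplectic
case on linear and exponential lattices.

Li, Shen, Yu and Forrester \cite{LSYF} then found the $\beta=1$ ensemble on the
exponential lattice. It comes from Aomoto's $q$-Selberg integral \cite{Aomoto},
and its particles alternate between $q^{\Z}$ and $q^{\Z+1/2}$. The main result of
\cite{LSYF} expresses the skew orthogonal polynomials, the partition function and
the correlation kernel of this ensemble through classical orthogonal polynomials
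in base $q^{1/2}$.

\subsection{Motivation and main result}
The proof in \cite{LSYF} follows the plan of \cite{AFNM}. A difference operator
is taken from the symplectic theory and inverted. A matrix equation is solved for
the skew orthogonal polynomials, and the resulting relations are solved
backwards. The kernel is then expanded in an infinite series, by way of a
completeness relation, and resummed. An odd number of particles requires a second
argument, with quaternion determinants and limits of the even kernel. Our purpose
is to show that all these steps can be dropped.

The notation below is defined in Section \ref{sec2}. Briefly, the ensemble is
specified by a weight $\omega$, a skew symmetric kernel $s$ and a function $F$.
It has partition function $\tau_N$ and correlation functions $\rho_{N,k}$, and
$\ep$ is the integral operator of $s$. The associated classical weight $\rho$ has
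monic orthogonal polynomials $p_j$ and Christoffel--Darboux kernel $S_N$. The
constants $\gamma_j$ and $\beta_{2n}$ are given by \eqref{gamma}, and
$p_{-1}=\gamma_{-1}=0$.

\begin{theorem}\label{main}
Let $(\rho,\omega)$ be a classical pair in the sense of Definition
\ref{classical}.
\begin{enumerate}
\item[(i)] No $\gamma_j$ with $j\ge0$ vanishes. The polynomials
\[
Q_{2j}=p_{2j},\qquad Q_{2j+1}=p_{2j+1}-\frac{\gamma_{2j-1}}{\gamma_{2j}}\,p_{2j-1}
\]
are skew orthogonal, with normalizations
$u_j=\langle Q_{2j},Q_{2j+1}\rangle=1/\gamma_{2j}$.
\item[(ii)] We have
\[
\tau_{2n}=\prod_{j=0}^{n-1}\frac1{\gamma_{2j}},\qquad
\tau_{2n+1}=\beta_{2n}\tau_{2n},\qquad
\beta_{2n}=\beta_0\prod_{j=0}^{n-1}\frac{\gamma_{2j}}{\gamma_{2j+1}}\ne0 .
\]
\item[(iii)] Put $\eta_N=0$ for even $N$ and $\eta_N=1/\beta_{N-1}$ for odd $N$.
For $1\le k\le N$,
\begin{equation}\label{pfaffian}
\rho_{N,k}(z_1,\dots,z_k)=\prod_{i=1}^k\omega(z_i)\;
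\Pf\left[\begin{pmatrix}K_N(z_i,z_j)&J_N(z_j,z_i)\\
-J_N(z_i,z_j)&-I_N(z_i,z_j)\end{pmatrix}\right]_{i,j=1}^k,
\end{equation}
where
\begin{align}
K_N(x,y)&=\sum_{j=0}^{N-2}\gamma_j\big(p_j(x)p_{j+1}(y)-p_{j+1}(x)p_j(y)\big),
\label{K}\\
J_N(x,y)&=\frac{\rho(x)}{\omega(x)}\,S_{N-1}(x,y)
+\big(\gamma_{N-2}\,\ep p_{N-2}(x)+\eta_NF(x)\big)\,p_{N-1}(y),\label{J}\\
I_N(x,y)&=s(x,y)-\ep_x\ep_yK_N(x,y)
+\eta_N\big(\ep p_{N-1}(x)F(y)-F(x)\,\ep p_{N-1}(y)\big).\label{I}
\end{align}
\end{enumerate}
\end{theorem}

This contains the connection formula of \cite[\S3.4]{LSYF} and
\cite[Props.~5.4, 5.9, 5.10]{LSYF}. The kernels are the same as the ones defined
there by skew orthogonal polynomials, as we check in Remark \ref{compare}, where
a sign in \cite[Prop.~5.9]{LSYF} is also corrected. Formula \eqref{J} is shorter
than the one in \cite{LSYF} when $N$ is odd. It also holds for odd $N$ on
lattices extending to both sides of the origin, where the assumption
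$\rho/\omega\to0$ at $0$ used in \cite{LSYF} fails.

The idea is to compute the inverse of the skew moment matrix
$M=[\langle p_j,p_k\rangle]$ directly. A telescoping sum gives all rows of
$M^{-1}$ but one. Since $M^{-1}$ is skew symmetric, the remaining row is then
known too. Formula \eqref{K} is just this inverse written as a kernel.

Several ingredients are borrowed. That the kernel can be written through $M^{-1}$
in any basis is due to Tracy and Widom \cite{TW}, and in general form to Rains
\cite{Rains}. The operator $\A$ below is that of \cite{FL,LSYF}, modelled on
\cite{AFNM}. The closest earlier step is \cite[Eq.~(2.22)]{AFNM}, repeated in
\cite[\S3.4]{LSYF}, where the product of $M$ with a tridiagonal matrix is found
up to one column, which is left undetermined. For more general potentials,
comparing $M^{-1}$ with a band matrix up to a corner block is central to the work
of Deift and Gioev \cite{DG} and Shcherbina \cite{Shch}. Adding a row and column
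when $N$ is odd goes back to de Bruijn \cite{dB}; for related treatments of the
correlations see \cite{FM,Sinclair,SW}. What we add is the observation that here
the inverse is exactly tridiagonal for both parities, and that the whole theorem
follows from this.

\subsection{Organization of the article}
Section \ref{sec2} contains the definitions. In Section \ref{sec3} we invert the
moment matrix and obtain the skew orthogonal polynomials. The four classical
weights are listed in Section \ref{sec4}. The kernel is computed in Section
\ref{sec5}, and Section \ref{sec6} has some closing comments. The general
Pfaffian formula of de Bruijn and Rains is proved in the Appendix, so the proof
of Theorem \ref{main} relies only on elementary properties of Pfaffians.

\section{The $q$-orthogonal ensemble and its skew inner product}\label{sec2}

\subsection{The ensemble on the symmetric configuration space}
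Fix $0<q<1$ and write $t=q^{1/2}$, $\N=\{0,1,\dots\}$. Jackson's integral is
\[
\int_0^u\phi\,d_qx=(1-q)\sum_{k\in\N}uq^k\phi(uq^k),\qquad
\int_0^\infty\phi\,d_qx=(1-q)\sum_{k\in\Z}q^k\phi(q^k),\qquad
\int_u^v=\int_0^v-\int_0^u .
\]
Take end points with $-\infty<a\le0<b<\infty$, or $(a,b)=(0,\infty)$. The lattice
is $\C=\C_0\cup\C_1$, where
\[
\C_0=bq^{\N}\cup atq^{\N},\qquad \C_1=btq^{\N}\cup aq^{\N}.
\]
Sets involving $a$ are omitted if $a=0$, and $bq^{\N}$ is read as $q^{\Z}$ if
$b=\infty$. For $x<y$ in $\C$ put
\[
s(x,y)=-s(y,x)=\begin{cases}(1+t)^2,&x\in\C_1,\ y\in\C_0,\\
0,&\text{otherwise},\end{cases}
\]
and put $s(x,x)=0$. Let $F=1+t$ on $aq^{\N}\cup bq^{\N}$ and $F=0$ elsewhere.

Given a weight $\omega>0$ on $\C$ with finite moments, let
$d\mu=\omega\,d_tx$. This is the measure with mass $(1-t)|x|\omega(x)$ at
$x\in\C$. Define
\[
\ep\phi(y)=\int s(x,y)\phi(x)\,d\mu(x),\qquad
\langle\phi,\psi\rangle=\iint s(x,y)\phi(x)\psi(y)\,d\mu(x)\,d\mu(y)
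=\int(\ep\phi)\,\psi\,d\mu .
\]
A subscript, as in $\ep_x$, shows the variable acted on. Since
$(1+t)(1-t)=1-q$, writing out the sums gives
\begin{equation}\label{eps}
\ep\phi(y)=(1+t)\int_{c}^{ty}\phi\,\omega\,d_qx
\quad\text{with}\quad c=\begin{cases}a,&y\in\C_0,\\ b,&y\in\C_1,\end{cases}
\qquad\int F\phi\,d\mu=\int_a^b\phi\,\omega\,d_qx .
\end{equation}
Monic polynomials $Q_j$ of degree $j$ are \emph{skew orthogonal} if, for $j<k$,
the product $\langle Q_j,Q_k\rangle$ is nonzero exactly when $j$ is even and
$k=j+1$.

\begin{definition}[{\cite[Prop.~2.3]{LSYF}}]\label{ensemble}
For even $N$ let $X=[s(z_i,z_j)]_{i,j=1}^N$. For odd $N$ border this matrix with
a last column $[F(z_i)]$, a last row $[-F(z_j)]$ and a zero corner. Put
$P_N(z)=\Pf X\prod_{i<j}(z_j-z_i)$. The partition function and correlation
functions of the \emph{$q$-orthogonal ensemble} are
\[
\tau_N=\frac1{N!}\int P_N\prod_{i=1}^Nd\mu(z_i),\qquad
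\rho_{N,k}(z_1,\dots,z_k)=\frac{\prod_{i=1}^k\omega(z_i)}{(N-k)!\,\tau_N}
\int P_N\prod_{i=k+1}^Nd\mu(z_i).
\]
\end{definition}

The next two remarks tie these definitions to the Jackson integrals of
\cite{LSYF}. They are not used in the proof of Theorem \ref{main}.

\begin{remark}
In \cite{LSYF}, $s$ and $F$ are written out only for $a=0$, and $\ep$ is called
$s_x$. For $a<0$ our $s$ is again the kernel of the iterated integral used there:
\[
\langle\phi,\psi\rangle=\int_{y=a}^b\int_{x=a}^{ty}
\big(\phi(x)\psi(y)-\phi(y)\psi(x)\big)\,\omega(x)\omega(y)\,d_qx\,d_qy .
\]
Indeed, the terms on the right with $x,y\in aq^{\N}$ cancel by antisymmetry, and
the others run over the pairs on which $s\neq0$.
\end{remark}

\begin{remark}
The density $P_N$ is Aomoto's. A skew symmetric matrix with entries $v_iw_j$ for
$i<j$ has Pfaffian $v_1w_2v_3w_4\cdots$. (If $v_1\ne0$, subtract $v_2/v_1$ times
the first row and column from the second, and use induction.) Let
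$z_1>\dots>z_N$, with $a=0$ or $N$ even. Then $X$ has this form, with
$v_i=(1+t)1_{\C_0}(z_i)$, $w_j=-(1+t)1_{\C_1}(z_j)$ and $w_{N+1}=1$. So
$P_N=(1+t)^N\prod_{i<j}|z_i-z_j|$ if the $z_i$ alternate between $\C_0$ and
$\C_1$ starting in $\C_0$, and $P_N=0$ otherwise. In particular, for $a=0$,
\[
\tau_N=\int_{z_1=0}^b\int_{z_2=0}^{tz_1}\cdots\int_{z_N=0}^{tz_{N-1}}
\prod_{i<j}(z_i-z_j)\prod_{i=1}^N\omega(z_i)\,d_qz_i .
\]
For $a<0$ and $N$ odd, the same description of $P_N$ holds once the negative
parts of $\C_0$ and $\C_1$ are exchanged. The exchange subtracts
$F(x)H(y)-H(x)F(y)$ from $s$, where $H=(1+t)(1_{atq^{\N}}-1_{aq^{\N}})$, and this
does not change the bordered Pfaffian.
\end{remark}

\subsection{Classical weights}

\begin{definition}\label{classical}
Positive weights $\rho,\omega$ on $\C$ with finite moments form a
\emph{classical pair} if there are polynomials $f,\tf$ of degree at most $2$,
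with $f(0)=\tf(0)$, such that
\begin{equation}\label{pearson}
f(tx)\rho(tx)=\tf(x)\rho(x),\qquad \rho(x)=f(tx)\,\omega(tx)\,\omega(x)
\qquad(x\in\C).
\end{equation}
We require $f$ to vanish at the finite end points among $a,b$. If $a<0$, we also
require $\omega$ to have a finite limit at $0$.
\end{definition}

This is the setting of \cite[\S3]{LSYF}, whose Pearson pair $(f,g)$ is given by
$\tf=f-(1-t)xg$. The boundary condition there is that $f\rho$ vanishes at the end
points, and it implies ours. This is clear at a nonzero end point. If $a=0$ and
$f(0)\neq0$, then $\rho(tx)/\rho(x)=1+O(x)$, so $f\rho$ does not tend to $0$.

Let $p_j$ be the monic orthogonal polynomials for
$(\phi,\psi)=\int_\C\phi\psi\rho\,d_tx$. Put $h_j=(p_j,p_j)$ and
$S_N(x,y)=\sum_{j=0}^{N-1}p_j(x)p_j(y)/h_j$. With $f_2,\tf_2$ the coefficients of
$x^2$ in $f,\tf$, set
\begin{equation}\label{gamma}
\gamma_j=\frac{\tf_2\,t^{j}-f_2\,t^{-j}}{(1+t)(1-q)\,h_j}\quad(j\ge0),\qquad
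\beta_{2n}=\int Fp_{2n}\,d\mu .
\end{equation}

\section{$q$-OPs, $q$-SOPs and the inverse moment matrix}\label{sec3}

\subsection{A telescoping sum}
Define
\[
\A\phi(x)=\frac{f(x)\phi(x/t)-\tf(x)\phi(tx)}{(1+t)(1-q)\,x}.
\]
This is $(1+t)^{-2}\A_q$ in the notation of \cite{LSYF}. Because $f(0)=\tf(0)$,
it maps polynomials to polynomials. By \eqref{gamma},
\begin{equation}\label{lead}
\A p_j=-\gamma_jh_j\,x^{j+1}+\text{terms of lower degree}.
\end{equation}

\begin{proposition}\label{telescope}
For every polynomial $\phi$ we have $\ep\A\phi=(\rho/\omega)\,\phi$ and
$\int F\,\A\phi\,d\mu=0$.
\end{proposition}

\begin{proof}
Eliminating $\rho$ from \eqref{pearson} gives $f(qx)\omega(qx)=\tf(x)\omega(x)$.
Hence
\[
(1+t)\,\omega(x)\,\A\phi(x)=\frac{G(x)-G(qx)}{(1-q)x},\qquad
G(x):=f(x)\omega(x)\phi(x/t).
\]
The function $G$ vanishes at both end points. At $0$ and $\infty$ this is meant
as a limit, and it holds because $|G(x)|$ is there bounded by a multiple of a
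term of a convergent moment sum of $\omega$. If $a<0$, then $G$ has the same
limit at $0$ along every sublattice. So the two integrals in \eqref{eps}
telescope. The first gives $G(ty)-G(c)=\rho(y)\phi(y)/\omega(y)$, and the second
gives $(G(b)-G(a))/(1+t)=0$.
\end{proof}

It follows that $\langle\A\phi,\psi\rangle=(\phi,\psi)$ for polynomials
$\phi,\psi$. In particular the matrix $(\A p_j,p_k)=\langle\A p_k,\A p_j\rangle$
is skew symmetric. By \eqref{lead} its entries vanish for $k>j+1$ and equal
$-\gamma_jh_jh_{j+1}$ for $k=j+1$. Therefore
\[
\frac{\A p_j}{h_j}=\gamma_{j-1}p_{j-1}-\gamma_jp_{j+1}=:\chi_j ,
\]
and Proposition \ref{telescope} becomes
\begin{equation}\label{dual}
\ep\chi_j=\frac{\rho}{\omega}\,\frac{p_j}{h_j},\qquad
\langle\chi_j,p_k\rangle=\delta_{jk},\qquad \int F\chi_j\,d\mu=0 .
\end{equation}
The rest of the proof is linear algebra.

\subsection{The inverse moment matrix}

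\begin{lemma}\label{onerow}
Let $M$ and $T$ be skew symmetric matrices of the same even order. If $T^\top M$
agrees with the identity matrix outside one row, then $T^\top=M^{-1}$ and
$\Pf M=1/\Pf T$.
\end{lemma}

\begin{proof}
The rank of $M$ is even and is at least the order minus one, so $M$ is
invertible. The matrix $T^\top-M^{-1}$ is skew symmetric and vanishes outside one
row, so it is zero. Finally $T^\top MT=T$ gives $(\Pf T)^2\Pf M=\Pf T$.
\end{proof}

For even $L$, let $T(c_0,\dots,c_{L-2})$ be the skew symmetric tridiagonal matrix
with superdiagonal $c_0,\dots,c_{L-2}$. Its Pfaffian is $c_0c_2\cdots c_{L-2}$.
If $M=[\langle\phi_j,\phi_k\rangle]_{j,k=0}^{L-1}$, then
\begin{equation}\label{rows}
(T^\top M)_{jk}=\langle c_{j-1}\phi_{j-1}-c_j\phi_{j+1},\,\phi_k\rangle,
\qquad c_{-1}=c_{L-1}=0 .
\end{equation}

\begin{proposition}\label{inverse}
For even $L\geq2$, the matrix $M=[\langle p_j,p_k\rangle]_{j,k=0}^{L-1}$ is
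invertible and $M^{-\top}=T(\gamma_0,\dots,\gamma_{L-2})$.
\end{proposition}

\begin{proof}
By \eqref{rows} and \eqref{dual}, rows $0,\dots,L-2$ of $T^\top M$ are those of
the identity. Apply Lemma \ref{onerow}.
\end{proof}

\subsection{The skew orthogonal polynomials}
For $L=2j+2$, the last row of $T^\top M$ now tells us that
\begin{equation}\label{last}
\gamma_{2j}\langle p_{2j},p_k\rangle=\delta_{k,2j+1}\qquad(0\le k\le2j+1).
\end{equation}
So $\gamma_{2j}\ne0$. By \eqref{last} and \eqref{dual}, both $Q_{2j}=p_{2j}$ and
$Q_{2j+1}=-\chi_{2j}/\gamma_{2j}$ have zero skew product with
$p_0,\dots,p_{2j-1}$, and $\langle Q_{2j},Q_{2j+1}\rangle=1/\gamma_{2j}$.

The last identity in \eqref{dual}, for $\chi_{2j+1}$, reads
\begin{equation}\label{beta}
\gamma_{2j}\beta_{2j}=\gamma_{2j+1}\beta_{2j+2}.
\end{equation}
Since $\beta_0>0$, induction shows that no $\gamma_{2j+1}$ or $\beta_{2j}$
vanishes. This proves part (i) of Theorem \ref{main} and the formula for
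$\beta_{2n}$ in part (ii).

\section{Examples of $q$-weights}\label{sec4}
The four weights of \cite[\S4]{LSYF} are classical pairs. In each case
\eqref{pearson} follows from $(x;t)_\infty=(1-x)(tx;t)_\infty$ and
$(x,tx;q)_\infty=(x;t)_\infty$. We list
$\kappa_j=(1+t)(1-q)h_j\gamma_j$; the polynomials and their norms are tabulated
in \cite[Ch.~14]{KLS}.

\subsection{Little $q$-Jacobi case}
Here $(a,b)=(0,1)$, $\alpha,\beta>-1$, and
\begin{gather*}
\rho=x^\alpha\frac{(tx;t)_\infty}{(t^{\beta+1}x;t)_\infty},\qquad
\omega=t^{-\frac{\alpha+1}4}x^{\frac{\alpha-1}2}
\frac{(qx;q)_\infty}{(t^{\beta+1}x;q)_\infty},\\
f=x(1-x),\qquad \tf=t^{\alpha+1}x(1-t^{\beta+1}x),\qquad
\kappa_j=t^{-j}(1-t^{2j+\alpha+\beta+2}).
\end{gather*}

\subsection{Al-Salam \& Carlitz case}
Here $a<0$, $b=1$, and
\begin{gather*}
\rho=(tx,tx/a;t)_\infty,\qquad \omega=(-a)^{-1/2}(qx,qx/a;q)_\infty,\\
f=(1-x)(x-a),\qquad \tf=-a,\qquad \kappa_j=t^{-j}.
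\end{gather*}

\subsection{$q$-Laguerre case}
Here $(a,b)=(0,\infty)$, $\alpha>-1$, and
\begin{gather*}
\rho=\frac{x^\alpha}{(-x;t)_\infty},\qquad
\omega=\frac{t^{-\frac{\alpha+1}4}x^{\frac{\alpha-1}2}}{(-x;q)_\infty},\\
f=x,\qquad \tf=t^{\alpha+1}x(1+x),\qquad \kappa_j=t^{j+\alpha+1}.
\end{gather*}

\subsection{Big $q$-Jacobi case}
Here $0<At<1$, $0\le Bt<1$, $C<0$, $(a,b)=(Ct,At)$, and
\begin{gather*}
\rho=\frac{(x/A,x/C;t)_\infty}{(x,Bx/C;t)_\infty},\qquad
\omega=\frac{(tx/A,tx/C;q)_\infty}{(x,Bx/C;q)_\infty},\\
f=\Big(1-\frac x{At}\Big)\Big(1-\frac x{Ct}\Big),\qquad
\tf=(1-x)\Big(1-\frac{Bx}C\Big),\qquad
\kappa_j=\frac{ABt^{2j+2}-1}{AC\,t^{j+2}}.
\end{gather*}

\section{Correlation kernels}\label{sec5}
We use the following general fact, proved in the Appendix.

\begin{proposition}[de Bruijn \cite{dB}; Rains {\cite[Thm.~1.1]{Rains}}]\label{rains}
Let $s$ be a bounded measurable skew symmetric kernel on a $\sigma$-finite
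measure space $(Y,\mu)$, and define $\ep$ and $\langle\cdot,\cdot\rangle$ as in
Section \ref{sec2}. Let $\phi=(\phi_0,\dots,\phi_{L-1})^\top$ be integrable, with
$L$ even and $M=[\langle\phi_j,\phi_k\rangle]$ invertible. Put
\[
P(z)=\Pf[s(z_i,z_j)]_{i,j=1}^L\,\det[\phi_{j-1}(z_i)]_{i,j=1}^L,
\]
and
\[
K(x,y)=\phi(x)^\top M^{-\top}\phi(y),\qquad J=\ep_xK,\qquad I=s-\ep_x\ep_yK .
\]
Then for $0\le k\le L$,
\begin{equation}\label{general}
\frac1{(L-k)!}\int P\prod_{i=k+1}^Ld\mu(z_i)=\Pf M\cdot
\Pf\left[\begin{pmatrix}K(z_i,z_j)&J(z_j,z_i)\\
-J(z_i,z_j)&-I(z_i,z_j)\end{pmatrix}\right]_{i,j=1}^k ,
\end{equation}
where the last Pfaffian is $1$ if $k=0$.
\end{proposition}

The rank one structure is already visible in \eqref{K}. Collecting the
coefficient of each $p_j(y)$ gives
\[
K_N(x,y)=\sum_{j=0}^{N-2}\chi_j(x)p_j(y)+\gamma_{N-2}\,p_{N-2}(x)p_{N-1}(y).
\]
So by \eqref{dual}, for $N$ of either parity,
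\begin{equation}\label{rankone}
\ep_xK_N(x,y)=\frac{\rho(x)}{\omega(x)}\,S_{N-1}(x,y)
+\gamma_{N-2}\,\ep p_{N-2}(x)\,p_{N-1}(y).
\end{equation}

\subsection{The case $N=2n$}
In Proposition \ref{rains} take $Y=\C$, $L=N$ and $\phi_j=p_j$. Then $P=P_N$ by
the Vandermonde formula. Proposition \ref{inverse} gives $K=K_N$ and
$\Pf M=1/(\gamma_0\gamma_2\cdots\gamma_{2n-2})$. With \eqref{rankone}, this proves
parts (ii) and (iii) of Theorem \ref{main} for even $N$.

\subsection{The case $N=2n+1$}
Adjoin to $\C$ a point $*$ of mass $1$, and put $s(x,*)=-s(*,x)=F(x)$ for
$x\in\C$ and $s(*,*)=0$. Extend the $p_j$ by zero at $*$, and let $e$ be the
indicator function of $*$. Then $\langle p_j,e\rangle=\int Fp_j\,d\mu$. On $\C$
we have $\ep e=-F$, while $\ep p_j$ is unchanged.

Take $L=N+1$ and $\phi=(p_0,\dots,p_{2n},e)^\top$. The determinant in $P$
vanishes unless exactly one $z_i$ is $*$, and
$P(z_1,\dots,z_N,*)=P_N(z_1,\dots,z_N)$. As $P$ is symmetric, for
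$z_1,\dots,z_k\in\C$ the left side of \eqref{general} equals
$\frac1{(N-k)!}\int_{\C^{N-k}}P_N\prod_{i>k}d\mu(z_i)$.

The inverse is again tridiagonal:
\[
M^{-\top}=T(\gamma_0,\dots,\gamma_{2n-1},1/\beta_{2n}).
\]
Indeed, by \eqref{rows}, rows $0,\dots,2n-1$ of $T^\top M$ are those of the
identity because of \eqref{dual}. Row $2n+1$ has entries
$\langle p_{2n},\phi_k\rangle/\beta_{2n}$, which equal $\delta_{k,2n+1}$ by
\eqref{last}. So Lemma \ref{onerow} applies. It gives $\Pf M=\beta_{2n}\tau_{2n}$
and
\[
K(x,y)=K_N(x,y)+\eta_N\big(p_{N-1}(x)e(y)-e(x)p_{N-1}(y)\big).
\]
Now apply $\ep_x$ and $\ep_x\ep_y$ and restrict to $\C$, where $e=0$ and
$\ep e=-F$. By \eqref{rankone}, the kernels $K,J,I$ become \eqref{K}, \eqref{J},
\eqref{I}. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{compare}
The kernel $\phi(x)^\top M^{-\top}\phi(y)$ depends only on the span of the
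$\phi_j$. For $N=2n$, use the basis $Q_0,\dots,Q_{2n-1}$. For $N=2n+1$, use
$\hat Q_0,\dots,\hat Q_{2n-1},Q_{2n},e$, where
$\hat Q_j=Q_j-\langle Q_j,e\rangle Q_{2n}/\beta_{2n}$. In these bases $M$ is a
direct sum of $2\times2$ blocks, with upper entries $u_0,\dots,u_{n-1}$, followed
by $\beta_{2n}$ in the odd case. Then $K,J,I$ are exactly the sums over skew
orthogonal polynomials in \cite[Props.~5.1, 5.5]{LSYF}. This proves those two
propositions for general weights, and identifies their kernels with ours for
classical weights.

For even $N$, \eqref{J} is \cite[Prop.~5.4]{LSYF}. For odd $N\geq3$, note that
$K_{2n+1}-K_{2n}$ is a single term of \eqref{K}, and that
$\gamma_{2n-1}=\beta_{2n-2}/(u_{n-1}\beta_{2n})$ by \eqref{beta}. Hence
\begin{multline*}
J_{2n+1}(x,y)=J_{2n}(x,y)+\frac{F(x)p_{2n}(y)}{\beta_{2n}}\\
-\frac{\beta_{2n-2}}{u_{n-1}\beta_{2n}}
\big(\ep p_{2n}(x)\,p_{2n-1}(y)-\ep p_{2n-1}(x)\,p_{2n}(y)\big).
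\end{multline*}
This is \cite[Prop.~5.9]{LSYF}, except that the last term is printed there with a
plus sign. The slip can be seen in the proof given there: the polynomial
$\sum_{k<n}(\beta_{2k+1}Q_{2k}-\beta_{2k}Q_{2k+1})/u_k$, in the notation of that
paper, has leading coefficient $-\beta_{2n-2}/u_{n-1}$ but is evaluated with the
opposite sign. The minus sign also agrees with the continuous formula
\cite[Eq.~(4.18)]{AFNM}.
\end{remark}

\section{Further remarks}\label{sec6}
No expansion in infinitely many $p_j$ was used above. This matters in the
$q$-Laguerre case, where the polynomials are not dense in $L^2(\rho\,d_tx)$
\cite{CKK}, so that a completeness relation is not available.

The lattice entered the proof only through \eqref{lead} and Proposition
\ref{telescope}. For the Hermite, Laguerre and Jacobi weights, take
$s(x,y)=\frac12\sgn(y-x)$, $F=1$, $\rho=f\omega^2$ and
$\A\phi=(f\omega\phi)'/\omega$, with $f=1$, $x$ and $1-x^2$ respectively, and let
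\eqref{lead} define $\gamma_j$. Proposition \ref{telescope} is then the
fundamental theorem of calculus, and the same argument gives the $\beta=1$
formulas of \cite{AFNM}.

\appendix
\section{Proof of Proposition \ref{rains}}
We follow the generating function method of \cite{TW} and \cite[\S8]{Rains}, in
a finite dimensional form.

First let $k=0$ and $L=2m$. The Pfaffian in $P$ is a signed sum over
$L!/(2^mm!)$ pairings. Since the determinant is antisymmetric, each of them
contributes to the integral the same amount as $\prod_rs(z_{2r-1},z_{2r})$.
Expanding the determinant shows that this amount is $2^mm!\Pf M$. Thus
\begin{equation}\label{debruijn}
\frac1{L!}\int P\prod_{i=1}^Ld\mu(z_i)=\Pf M,
\end{equation}
whether or not $M$ is invertible.

Now fix $z_1,\dots,z_k$ and apply \eqref{debruijn} to the measure
$\mu+\sum_{i=1}^k\lambda_i\delta_{z_i}$, with $\lambda_i>0$. Since $P$ is
symmetric, the left side of \eqref{general} is the coefficient of
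$\lambda_1\cdots\lambda_k$ in $\Pf M_\lambda$, where
\[
M_\lambda=M+\Psi\Lambda\Phi^\top-\Phi\Lambda\Psi^\top
+\Phi\Lambda\Sigma\Lambda\Phi^\top .
\]
Here $\Phi$ and $\Psi$ have columns $\phi(z_i)$ and $\ep\phi(z_i)$ respectively,
$\Sigma=[s(z_i,z_j)]$, and $\Lambda=\operatorname{diag}(\lambda_i)$. Put
\[
U=\begin{pmatrix}\Phi&-\Psi\end{pmatrix},\qquad
D=\begin{pmatrix}0&\Lambda^{-1}\\-\Lambda^{-1}&-\Sigma\end{pmatrix},
\qquad\text{so that}\qquad
D^{-1}=\begin{pmatrix}-\Lambda\Sigma\Lambda&-\Lambda\\ \Lambda&0\end{pmatrix}.
\]
Then $M_\lambda^\top=M^\top+UD^{-1}U^\top$. Eliminating with either diagonal
block gives
\[
\Pf D\,\Pf M_\lambda^\top=\Pf\begin{pmatrix}M^\top&U\\-U^\top&D\end{pmatrix}
=\Pf M^\top\,\Pf\big(D+U^\top M^{-\top}U\big).
\]
Order the $2k$ rows and columns as $1,k+1,2,k+2,\dots$ in both $D$ and
$D+U^\top M^{-\top}U$. Then $\Pf D$ becomes $\prod_i\lambda_i^{-1}$, and we obtain
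\[
\frac{\Pf M_\lambda}{\Pf M}=\lambda_1\cdots\lambda_k\,
\Pf\left[\begin{pmatrix}K(z_i,z_j)&J(z_j,z_i)+\delta_{ij}/\lambda_i\\
-J(z_i,z_j)-\delta_{ij}/\lambda_i&-I(z_i,z_j)\end{pmatrix}\right]_{i,j=1}^k .
\]
The last Pfaffian is a polynomial in the $1/\lambda_i$. The coefficient of
$\lambda_1\cdots\lambda_k$ on the right is its constant term, which is the
Pfaffian in \eqref{general}.\qed

\begin{thebibliography}{99}\small

\bibitem{AFNM} M. Adler, P. J. Forrester, T. Nagao and P. van Moerbeke,
Classical skew orthogonal polynomials and random matrices,
\emph{J. Stat. Phys.} 99 (2000), 141--170. Equation numbers refer to
arXiv:solv-int/9907001.

\bibitem{Aomoto} K. Aomoto, On elliptic product formulas for Jackson integrals
associated with reduced root systems, \emph{J. Algebraic Combin.} 8 (1998),
115--126.

\bibitem{BS} A. Borodin and E. Strahov, Correlation kernels for discrete
symplectic and orthogonal ensembles, \emph{Comm. Math. Phys.} 286 (2009),
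933--977.

\bibitem{dB} N. G. de Bruijn, On some multiple integrals involving determinants,
\emph{J. Indian Math. Soc.} 19 (1955), 133--151.

\bibitem{CKK} N. Ciccoli, E. Koelink and T. H. Koornwinder, $q$-Laguerre
polynomials and big $q$-Bessel functions and their orthogonality relations,
\emph{Methods Appl. Anal.} 6 (1999), 109--127.

\bibitem{DG} P. Deift and D. Gioev, Universality in random matrix theory for
orthogonal and symplectic ensembles, arXiv:math-ph/0411075.

\bibitem{FL} P. J. Forrester and S.-H. Li, Classical discrete symplectic
ensembles on the linear and exponential lattice: skew orthogonal polynomials and
correlation functions, \emph{Trans. Amer. Math. Soc.} 373 (2020), 665--698.

\bibitem{FM} P. J. Forrester and A. Mays, A method to calculate correlation
functions for $\beta=1$ random matrices of odd size, arXiv:0809.5116.

\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric
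Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{LSYF} S.-H. Li, B.-J. Shen, G.-F. Yu and P. J. Forrester, Discrete
orthogonal ensemble on the exponential lattices, \emph{Adv. in Appl. Math.}
(2025). All references to its contents are to the June 2022 preprint,
arXiv:2206.08633.

\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{Rains} E. M. Rains, Correlation functions for symmetrized increasing
subsequences, arXiv:math/0006097.

\bibitem{Shch} M. Shcherbina, On universality for orthogonal ensembles of random
matrices, arXiv:math-ph/0701046.

\bibitem{Sinclair} C. D. Sinclair, Correlation functions for $\beta=1$ ensembles
of matrices of odd size, arXiv:0811.1276.

\bibitem{SW} H.-J. Sommers and W. Wieczorek, General eigenvalue correlations for
the real Ginibre ensemble, \emph{J. Phys. A} 41 (2008), 405003.

\bibitem{TW} C. A. Tracy and H. Widom, Correlation functions, cluster functions,
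and spacing distributions for random matrices, \emph{J. Stat. Phys.} 92 (1998),
809--835.

\bibitem{Widom} H. Widom, On the relation between orthogonal, symplectic and
unitary matrix ensembles, \emph{J. Stat. Phys.} 94 (1999), 347--363.

\end{thebibliography}

\end{document}
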